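\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lrar}{\longrightarrow}
\newcommand{\ovl}{\overline}
\newcommand{\what}{\widehat}
\newcommand{\wtl}{\widetilde}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\fin}{fin}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{Three-Step Solvable Descent for Graphs and Conical Curves}
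\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that descent under finite solvable groups of derived length at most three is the only obstruction to the Hasse principle for curves whose geometric components are rational, and that over every number field length two is not enough. The proof rests on a sharp solvable form of the section conjecture for finite groups acting on finite graphs. For singular curves with arbitrary components we reduce the corresponding question to the normalization.
\end{abstract}

\tableofcontents

\section{Introduction}

A fixed point of a group acting on a connected space splits an extension of that group by the fundamental group, just as a rational point splits Grothendieck's exact sequence. Harpaz~\cite{ha} proved the converse for finite groups acting on finite graphs, and deduced a result on rational points of singular curves. In this paper we will show that in both settings a bounded number of steps of the derived series of the fundamental group suffices, and we will determine this number exactly.

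Throughout, $K$ is a number field, and a \textbf{curve} is a reduced, projective, geometrically connected $K$-scheme of dimension one. No condition is imposed on the singularities.

\begin{define}
A curve $C$ is \textbf{conical} if all irreducible components of $\ovl C = C \otimes_K \ovl K$ are rational. An adelic point of a curve $C$ \textbf{survives} a torsor $Z \lrar C$ under a finite $K$-group $F$ if it lifts to an adelic point of some twist of $Z$. We write $C(\A)^{\fin}$ for the set of adelic points surviving all such torsors, and $C(\A)^{(n)}$ for the set of those surviving all torsors for which $F(\ovl K)$ is solvable of derived length at most $n$.
\end{define}

Thus
$$ C(K) \subseteq C(\A)^{\fin} \subseteq \dots \subseteq C(\A)^{(2)} \subseteq C(\A)^{(1)} \subseteq C(\A)^{(0)} = C(\A). $$
For smooth curves Stoll~\cite{st} identified abelian descent with the Brauer--Manin obstruction, and one expects it to account for all failures of the Hasse principle. Harpaz and Skorobogatov~\cite{hsk} found conical curves on which the Brauer--Manin obstruction is insufficient. Harpaz~\cite{ha} then showed that a conical curve with transverse singularities has a rational point as soon as $C(\A)^{\fin} \neq \emptyset$. His proof uses the fixed point theorem of Zalesskii and Mel'nikov~\cite{zm} for pro-finite trees, and gives no bound on the groups that are needed. We know of no earlier bound of this kind. Our main result gives the best possible one for the derived length.

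\begin{thm}\label{t:main}
Let $K$ be a number field.
\begin{enumerate}
\item If $C/K$ is a conical curve with $C(\A)^{(3)} \neq \emptyset$, then $C(K) \neq \emptyset$.
\item There is a nodal conical curve $C/K$ with $C(K) = \emptyset$ and $C(\A)^{(2)} \neq \emptyset$. It even has an adelic point which survives every torsor under a finite $K$-group whose geometric monodromy group is metabelian.
\end{enumerate}
\end{thm}

\begin{rem}
Over $\QQ$ one can take in (2) the union of $24$ lines $f(x)f(y)=0$ in $\PP^1 \times \PP^1$, where
$$ f(x) = (x^7-197)(x^3+x^2-2x-1)(x^2+7). $$
The last sentence of (2) shows that the threshold is still three if one bounds the derived length of the geometric monodromy group, as in the framework of~\cite{hs}, rather than that of $F$.
\end{rem}

There is a parallel statement for graphs. Let a finite group $G$ act on a finite connected directed graph $X$ with fundamental group $\pi$. The pairs $(g,\wtl g)$, with $\wtl g$ a lift of $g \in G$ to the universal cover, form an extension of $G$ by $\pi$. Its pro-finite completion is the Grothendieck sequence
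$$ 1 \lrar \what\pi \lrar Q \lrar G \lrar 1 .$$
By~\cite{ha}, this sequence splits only if $G$ fixes a vertex. Let $\what\pi^{(n)}$ be the closed derived series, with $\what\pi^{(0)} = \what\pi$.

\begin{thm}\label{t:graphs}
The map $Q/\what\pi^{(4)} \lrar G$ has a section if and only if $G$ fixes a vertex of $X$. This becomes false if $4$ is replaced by $3$.
\end{thm}

The two thresholds differ because in the arithmetic setting the local points do the work of one step. Finally, the assumption on the components can be removed as follows.

\begin{thm}\label{t:general}
Let $C/K$ be any curve without singular $K$-points, and let $n \geq 0$. If $C(\A)^{(n+4)} \neq \emptyset$, then the normalization of $C$ has a geometrically connected component $D/K$ with $D(\A)^{(n)} \neq \emptyset$. Likewise, if $C(\A)^{\fin} \neq \emptyset$ then there is such a $D$ with $D(\A)^{\fin} \neq \emptyset$.
\end{thm}

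\begin{rem}
In particular, finite descent is the only obstruction to the Hasse principle for all curves over $K$ if and only if it is so for the smooth ones. If abelian descent suffices for smooth curves, then derived length five suffices for all curves. We prove nothing new about smooth curves, and we do not know whether the constant $4$ in Theorem~\ref{t:general} is optimal.
\end{rem}

\begin{rem}
The incidence graph, the use of Chebotarev's theorem and the final appeal to the Hasse principle for conics are taken from~\cite{hsk,ha}. The new part is a substitute for the theorem of~\cite{zm}. It combines elementary Smith theory with a homological version of the familiar argument that pairwise intersecting fixed subtrees have a common point (see~\cite[I.6]{se}). It uses the classification of finite simple groups, through Theorem~\ref{t:fgs}.
\end{rem}

In \S\ref{s:towers} we set up the language of towers of graphs. In \S\ref{s:fixed} we prove a fixed point theorem for towers of height three, construct an example showing that it is sharp, and deduce Theorem~\ref{t:graphs}. Theorem~\ref{t:main} is proved in \S\ref{s:conical} and Theorem~\ref{t:general} in \S\ref{s:general}.

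\section{Homology coverings and towers}\label{s:towers}

A \textbf{graph} $X$ has a finite set $V(X)$ of vertices and a finite set of edges, each edge $e$ having a source $e^-$ and a target $e^+$. Loops and multiple edges are allowed. Maps of graphs and group actions preserve sources and targets, so fixed subgraphs $X^H$ and quotient graphs $X/H$ are defined. The geometric realization is denoted by $|X|$.

Fix a finite group $G$ and an even positive integer $m$ divisible by $|G|$. An element of $G$ is \textbf{primary} if its order is a prime power greater than $1$. Primary elements generate any subgroup, and primary elements of a quotient lift to primary elements. We write $G_e$ for the stabilizer of $e$.

Unless stated otherwise, chains have coefficients in $\ZZ/m$. We denote the chain groups by $\Ch_0(X)$ and $\Ch_1(X)$, and set $\partial e = e^+ - e^-$. The coefficient of $e$ in a chain $b$ is written $b(e)$. If $z$ is a $0$-chain and $\Phi$ is a subgraph, then $z(\Phi)$ is the sum of the coefficients of $z$ at the vertices of $\Phi$. We start with the simplest case of Smith theory.

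\begin{lem}\label{l:smith}
Let $S \leq G$ be a non-trivial $q$-group acting on $X$, and let $x$ be a fixed vertex. Suppose that $x - z = \partial b$ for an $S$-invariant $1$-chain $b$. Then for every connected component $\Phi$ of $X^S$ we have $z(\Phi) \equiv 1 \pmod q$ if $x \in \Phi$, and $z(\Phi) \equiv 0 \pmod q$ otherwise.
\end{lem}
\begin{proof}
We have $(\partial b)(\Phi) = \sum_e b(e)\left(1_\Phi(e^+) - 1_\Phi(e^-)\right)$. The summand is constant on $S$-orbits and vanishes on fixed edges, so the sum is divisible by $q$.
\end{proof}

\begin{define}
Let $f: Y \lrar X$ be an equivariant map of non-empty $G$-graphs. A \textbf{contraction} of $f$ consists of an equivariant map $\alpha: V(Y) \lrar \Ch_1(X)$ and a chain $z \in \Ch_0(X)$ such that
$$ \partial\alpha(y) = f(y) - z, \qquad \alpha(\eps^+) - \alpha(\eps^-) = f(\eps) $$
for all vertices $y$ and edges $\eps$ of $Y$. Note that $z$ is then $G$-invariant and has degree $1$.
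\end{define}

For a connected graph $X$, let $X[d] \lrar X$ be the \textbf{homology covering}, that is, the connected covering defined by the kernel of $\pi_1(X) \lrar H_1(X,\ZZ/d)$.

\begin{lem}\label{l:contraction}
Let $X$ be connected and let $d = m|G|$. If $G$ acts compatibly on $X[d]$ and on $X$, then $f: X[d] \lrar X$ admits a contraction.
\end{lem}
\begin{proof}
Fix a vertex $y_0$ of $X[d]$. Let $\beta(y) \in \Ch_1(X,\ZZ/d)$ be the image under $f$ of a path from $y_0$ to $y$. It does not depend on the path, and $\beta(gy) = g\beta(y) + \beta(gy_0)$. Hence $g \mapsto \beta(gy_0)$ is a cocycle. By Shapiro's lemma
$$ H^1(G,\Ch_1(X,\ZZ/d)) = \bigoplus_e \Hom(G_e,\ZZ/d), $$
where $e$ runs over representatives of the edge orbits. Every homomorphism $G_e \lrar \ZZ/d$ vanishes modulo $m$. So there is $b \in \Ch_1(X)$ with $\beta(gy_0) \equiv gb - b \pmod m$ for all $g$. Take $\alpha(y) = \beta(y) + b$ and $z = f(y_0) - \partial b$.
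\end{proof}

\begin{define}
A \textbf{tower of height $r$} is a sequence of equivariant maps of non-empty $G$-graphs
$$ Y_r \lrar \dots \lrar Y_1 \lrar Y_0 ,$$
with a contraction $(\alpha_i,z_i)$ of each $f_i: Y_{i+1} \lrar Y_i$, such that every primary element of $G$ fixes a vertex of $Y_r$.
\end{define}

Consider a tower, a primary element $g$ of $q$-power order, and an index $i < r$. If $g$ fixes a vertex $y$ of $Y_{i+1}$, then Lemma~\ref{l:smith} applies to $f_i(y) - z_i = \partial\alpha_i(y)$. Therefore $f_i(Y_{i+1}^g)$ lies in a single component
$$ \Phi_i(g) \subseteq Y_i^g ,$$
characterized by $z_i(\Phi_i(g)) \equiv 1 \pmod q$. On every other component of $Y_i^g$ the chain $z_i$ has sum $0$ modulo $q$. Clearly $\Phi_i(xgx^{-1}) = x\Phi_i(g)$ for $x \in G$.

Now let $i \leq r-2$ and let $e$ be an edge of $Y_i$. The function $y \mapsto \alpha_i(y)(e)$ changes its value only across edges lying over $e$. If $ge \neq e$, it is therefore constant on each component of $Y_{i+1}^g$, and we may define
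$$ a_i(g,e) = \alpha_i(y)(e), \qquad y \in \Phi_{i+1}(g). $$
We have
\begin{equation}\label{e:equiv}
a_i(xgx^{-1},xe) = a_i(g,e).
\end{equation}
Our task will be to show that $a_i(g,e)$ depends very little on $g$.

\begin{rem}\label{r:quotient}
A tower for $G$ is also a tower for every subgroup. If $N \triangleleft G$, then pushing chains forward makes the graphs $Y_i/N$ into a tower for $G/N$. If $N$ fixes $e$, this operation does not change $a_i(g,e)$, since $e$ is the only edge above its image.
\end{rem}

\section{The solvable section conjecture for graphs}\label{s:fixed}

The goal of this section is the fixed point result Theorem~\ref{t:fixed}. We first collect relations among the numbers $a_i(g,e)$, and then exploit them by a purely group-theoretic argument.

\begin{lem}\label{l:pgroup}
In a tower of height $r$, let $i \leq r-2$ and let $P \leq G$ be a $p$-group. For each edge $e$ of $Y_i$, the value $a_i(g,e)$ is the same for all $g \in P$ which move $e$.
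\end{lem}
\begin{proof}
We may assume that $G = P \neq 1$, and we use induction on $|P|$. Let $u$ be a central element of order $p$. If $u$ fixes $e$, we divide by $\langle u \rangle$ using Remark~\ref{r:quotient}. Otherwise it is enough to show that $a_i(g,e) = a_i(u,e)$.

Put $Y = Y_{i+1}$ and $z = z_{i+1}$. Let $\psi$ be the indicator function of the vertices $y$ with $\alpha_i(y)(e) = a_i(g,e)$. It is constant on the components of $Y^g$ and on those of $Y^u$. Let $\Phi$ be a component of $Y^g$. If $u\Phi = \Phi$, then $z(\Phi \cap Y^u) \equiv z(\Phi) \pmod p$ because $z$ is invariant. If $u\Phi \neq \Phi$, then $\Phi \cap Y^u = \emptyset$. As $\Phi_{i+1}(g)$ is stable under $u$, we obtain
$$ \sum_{y \in V(Y^g \cap Y^u)} z(y)\psi(y) \equiv \psi\left(\Phi_{i+1}(g)\right) = 1 \pmod p .$$
Exchanging the roles of $g$ and $u$ shows that the same sum is congruent to $\psi(\Phi_{i+1}(u))$. Hence $\psi(\Phi_{i+1}(u)) = 1$, as required.
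\end{proof}

\begin{define}
Let $H \leq G$. A function $a$ on the set of primary elements of $G \setminus H$ is \textbf{balanced} if the following equalities hold whenever both sides are defined.
\begin{enumerate}
\item[(B1)] $a(xgx^{-1}) = a(g)$ for $x \in H$.
\item[(B2)] $a(g) = a(g')$ if $g$ and $g'$ lie in a common subgroup of prime power order.
\item[(B3)] $a(xhx^{-1}) = a(h)$ if $x$ lies in a subgroup $P$ of prime power order which is normalized by $h$.
\item[(B4)] $a(g) = a(h)$ if $g$ lies in a subgroup $P$ of prime power order which is normalized by $h$, and $h^jgh^{-j} \notin H$ for all $j$.
\end{enumerate}
\end{define}

\begin{prop}\label{p:balanced}
In a tower of height $3$, let $e$ be an edge of $Y_0$. Then $g \mapsto a_0(g,e)$ is balanced with respect to $H = G_e$.
\end{prop}
\begin{proof}
Conditions (B1) and (B2) follow from~\eqref{e:equiv} and Lemma~\ref{l:pgroup}. Let $h \notin H$ have $q$-power order and normalize a $p$-group $P \neq 1$. Define $b \in \Ch_1(Y_1)$ by setting $b(\eps) = a_1(g,\eps)$ if some $g \in P$ moves $\eps$, and $b(\eps) = 0$ otherwise. By Lemma~\ref{l:pgroup} this is well defined, and by~\eqref{e:equiv} it is $h$-invariant. Put $z' = z_1 + \partial b$. For every vertex $w$ of $Y_2$ we have
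\begin{equation}\label{e:zprime}
f_1(w) - z' = \partial\left(\alpha_1(w) - b\right).
\end{equation}
We use this identity in two ways.
\begin{enumerate}
\item[(i)] If $1 \neq g \in P$ and $w \in \Phi_2(g)$, then $\alpha_1(w) - b$ is supported on $Y_1^g$. So $z'$ is supported on $Y_1^g$ and is homologous there to a vertex of $\Phi_1(g)$. In particular $z'$ is supported on $Y_1^P$.
\item[(ii)] If $w \in \Phi_2(h)$, then $\alpha_1(w) - b$ is $h$-invariant. By Lemma~\ref{l:smith}, modulo $q$ the chain $z'$ has sum $1$ on $\Phi_1(h)$ and sum $0$ on the other components of $Y_1^h$.
\end{enumerate}
It follows that $\Phi_1(h)$ contains a vertex fixed by $P$. This vertex also lies in $\Phi_1(xhx^{-1})$ for every $x \in P$, which proves (B3).

Now let $g$ be as in (B4), so that $g$ moves all the edges $h^je$. So does $h$. Let $\psi$ be the indicator function of the vertices $y$ of $Y_1$ such that
$$ \alpha_0(y)(h^je) = a_0(g,e) \quad \text{for all } j .$$
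Then $\psi$ is $h$-invariant, and is constant on the components of $Y_1^g$ and on those of $Y_1^h$. By (B2) we have $a_0(g,h^je) = a_0(h^{-j}gh^j,e) = a_0(g,e)$, so $\psi = 1$ on $\Phi_1(g)$. Using (i), then $h$-invariance, then (ii), we get
$$ 1 = \sum_{y \in V(Y_1)} z'(y)\psi(y) \equiv \sum_{y \in V(Y_1^h)} z'(y)\psi(y) \equiv \psi\left(\Phi_1(h)\right) \pmod q .$$
Hence $a_0(h,e) = a_0(g,e)$.
\end{proof}

\begin{lem}\label{l:descend}
Let $a$ be balanced for $H \leq G$ and let $N \triangleleft G$. For primary $h \notin HN$ the value $a(h)$ depends only on $hN$. The resulting function is balanced for $HN/N \leq G/N$.
\end{lem}
\begin{proof}
Suppose that $h$ has $q$-power order, and let $S \ni h$ be a Sylow $q$-subgroup of $\langle h \rangle N$. Since $SN = \langle h \rangle N$, every primary element of the coset $hN$ is $N$-conjugate to an element of $S \cap hN$. This coset is disjoint from $H$. For $n \in N$ put $\theta(n) = a(nhn^{-1})$. By (B2), $\theta(n) = a(nh'n^{-1})$ for every $h' \in S \cap hN$. So it suffices to show that $\theta$ is constant.

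Let $p$ be a prime and $P$ a Sylow $p$-subgroup of $N$. By the Frattini argument some $h' \in hN$ normalizes $P$. Replacing $h'$ by its $q$-part and conjugating the pair $(h',P)$ by an element of $N$, we may assume that $h' \in S$. Condition (B3) for $nh'n^{-1}$ and $nPn^{-1}$ gives $\theta(nx) = \theta(n)$ for all $n \in N$ and $x \in P$. Thus $\theta$ is invariant under right translation by one Sylow subgroup for each prime. These subgroups generate $N$, so $\theta$ is constant.

Conditions (B1) and (B2) pass to the quotient, since every $p$-subgroup $\ovl P$ of $G/N$ is the image of a Sylow $p$-subgroup $P$ of its preimage. If a primary element normalizes $\ovl P$, then by the Frattini argument it has a primary lift normalizing $P$. Hence (B3) and (B4) pass to the quotient too.
\end{proof}

We will need the following consequence of the classification of finite simple groups.

\begin{thm}[Fried, Guralnick, Saxl {\cite[12.1]{fgs}}]\label{t:fgs}
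Every finite non-abelian simple group has a conjugacy class of involutions which is stable under all automorphisms.
\end{thm}

For a minimal normal subgroup $N$ of $G$, let $I(N)$ be $N \setminus \{1\}$ if $N$ is abelian, and the set of involutions of $N$ otherwise. In both cases $I(N)$ consists of primary elements, is stable under conjugation by $G$, and generates $N$.

\begin{lem}\label{l:minimal}
Let $N$ be a minimal normal subgroup of $G$, and let $H \leq L \lneq G$ with $LN = G$. A balanced function $a$ for $H \leq G$ takes one and the same value on all elements of $I(N) \setminus H$ and all primary elements of $G \setminus HN$.
\end{lem}
\begin{proof}
If $N$ is abelian, then $L \cap N$ is normal in $LN = G$, and hence trivial. The claim then follows from (B2) and (B4) with $P = N$.

Suppose that $N$ is not abelian, and let $t,t' \notin H$ be involutions. Write $\langle t,t' \rangle = RS$, where $R$ is the odd part of the cyclic group $\langle tt' \rangle$ and $S \ni t$ is a Sylow $2$-subgroup. Some $R$-conjugate of $t'$ lies in $S$. So if $R \leq H$, then $a(t) = a(t')$ by (B1) and (B2). Otherwise pick a primary $g \in R \setminus H$. Both $t$ and $t'$ invert $g$, and (B4) gives $a(t) = a(g) = a(t')$.

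Now $N$ is a power of a simple group. Taking the class of Theorem~\ref{t:fgs} in every coordinate, we obtain an $N$-conjugacy class of involutions which is stable under $\Aut(N)$. It generates $N$ by minimality, so it contains some $t \notin H$. Its stability gives $G = NC_G(t)$. Thus for each primary $h \notin HN$ there is a primary $h' \in hN$ commuting with $t$. By Lemma~\ref{l:descend} and (B4) we have $a(h) = a(h') = a(t)$.
\end{proof}

\begin{thm}\label{t:fixed}
In a tower of height $3$ there is a $G$-invariant chain $c \in \Ch_1(Y_0)$ such that $z_0 + \partial c$ is supported on $Y_0^G$. In particular, $G$ fixes a vertex of $Y_0$.
\end{thm}
\begin{proof}
Fix a chief series $1 = N_0 < \dots < N_k = G$. For a proper subgroup $L$ let $j = j(L)$ be the index with $LN_j \neq G = LN_{j+1}$. Call a primary element $g$ a \textbf{witness} for $L$ if $g \notin LN_j$ and $gN_j \in I(N_{j+1}/N_j)$. Witnesses exist, because $I(N_{j+1}/N_j)$ generates $N_{j+1}/N_j$.

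Let $e$ be an edge of $Y_0$, and let $g,g'$ be witnesses for two proper subgroups $L,L'$ containing $H = G_e$. We claim that $a_0(g,e) = a_0(g',e)$. We may assume that $j = j(L) \leq j(L')$, so that $g,g' \notin HN_j$. By Proposition~\ref{p:balanced} and Lemma~\ref{l:descend}, $a_0(-,e)$ induces a balanced function for $HN_j/N_j \leq G/N_j$. If $j(L') = j$, then $g'N_j \in I(N_{j+1}/N_j)$. If $j(L') > j$, then $g' \notin HN_{j+1}$. In either case the claim follows from Lemma~\ref{l:minimal}, applied to $N_{j+1}/N_j$ and $LN_j/N_j$.

Define $c(e)$ to be this common value if $G_e \neq G$, and $0$ otherwise. If $g$ is a witness for $L$, then $xgx^{-1}$ is a witness for $xLx^{-1}$. Hence $c$ is invariant by~\eqref{e:equiv}.

Let $u$ be a vertex with $G_u \neq G$, let $g$ be a witness for $G_u$, and let $y \in \Phi_1(g)$. Every edge $e$ incident to $u$ satisfies $G_e \leq G_u$, and so $c(e) = a_0(g,e) = \alpha_0(y)(e)$. The coefficient of $u$ in $z_0 + \partial c$ therefore equals its coefficient in $z_0 + \partial\alpha_0(y) = f_0(y)$. This is zero, as $g$ fixes $f_0(y)$ and moves $u$. The last assertion follows because $z_0 + \partial c$ has degree $1$.
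\end{proof}

We turn to the example. It relies on a converse to the construction of contractions.

\begin{lem}\label{l:realize}
Let $X,Y$ be $G$-graphs such that $X^{G_\eps}$ is connected for every edge $\eps$ of $Y$. Let $\phi: V(Y) \lrar V(X)$ and $\alpha: V(Y) \lrar \Ch_1(X,\ZZ)$ be equivariant. Suppose that $\phi(y) - \partial\alpha(y)$ is independent of $y$, and that $\alpha(\eps^+) - \alpha(\eps^-)$ is supported on $X^{G_\eps}$ for every $\eps$. Then $\phi$ extends to a continuous $G$-map $|Y| \lrar |X|$ which is zero on $H_1(-,\ZZ)$.
\end{lem}
\begin{proof}
In a connected graph every integral $1$-chain with boundary $x' - x$ is the chain of a path from $x$ to $x'$, because $\pi_1$ surjects onto $H_1$. For one edge $\eps$ in each orbit, map $\eps$ to a path in $X^{G_\eps}$ from $\phi(\eps^-)$ to $\phi(\eps^+)$ whose chain is $\alpha(\eps^+) - \alpha(\eps^-)$, and extend equivariantly. Along a cycle of $Y$ these chains add up to zero.
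\end{proof}

For a $G$-set $\Omega$, let $\Delta(\Omega)$ be the graph with vertex set $\Omega$ and one edge $(u,u')$ from $u$ to $u'$ for each pair in $\Omega \times \Omega$. Its non-empty fixed subgraphs are connected. For an integral $0$-chain $z$ of degree $1$ put $z * u = \sum_w z(w)(w,u)$, so that $\partial(z * u) = u - z$.

Let $p \equiv 1 \pmod 6$ be a prime, and let $G = U \rtimes T$ with $U = \FF_p$ and $T = \FF_p^*$. Every element of $G$ lies in $U$ or in a conjugate of $T$, and any two of these subgroups intersect trivially. Let $B_2$ and $B_3$ be the quotients of $G/U$ of orders $2$ and $3$, and set
$$ \Omega = G/T \sqcup B_2 \sqcup B_3 .$$
Note that $\Omega^G = \emptyset$.

\begin{prop}\label{p:example}
For this group $G$ there are connected $G$-graphs $W_i$ with $W_0 = \Delta(\Omega)$, and continuous $G$-maps
$$ |W_3| \lrar |W_2| \lrar |W_1| \lrar |W_0| ,$$
each sending vertices to vertices and zero on $H_1(-,\ZZ)$, such that $U$ and $T$ each fix a vertex of $W_2$.
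\end{prop}
\begin{proof}
We apply Lemma~\ref{l:realize} three times. Let $\Omega' = G/T \sqcup G/U$ and $W_1 = \Delta(\Omega')$. Let $\phi: \Omega' \lrar \Omega$ be the identity on $G/T$ and the projection to $B_2$ on $G/U$. Put $z = \sum_{u \in B_3} u - \sum_{u \in B_2} u$ and $\alpha(y) = z * \phi(y)$. The support condition is trivial for loops and for edges with trivial stabilizer. Any other edge joins two points of $G/U$ and has stabilizer $U$. The condition holds for it because $U$ fixes $\Delta(B_2 \sqcup B_3)$. This gives $|W_1| \lrar |W_0|$.

Let $W_2$ have vertex set $\Omega'$ and edge set $G \times \Omega' \times \Omega'$ with the diagonal action, where $(g,u,u')$ goes from $u$ to $u'$. The action on edges is free. The invariant chain $z' = \sum_{u \in G/T} u - \sum_{u \in G/U} u$ has degree $p - (p-1) = 1$. Taking $\phi(y) = y$ and $\alpha(y) = z' * y$ gives $|W_2| \lrar |W_1|$.

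Finally let $W_3 = \Delta(G)$, on which $G$ acts freely. Choose any vertex $\phi(1)$ of $W_2$ and any chain $\alpha(1)$ in $W_2$ with boundary $\phi(1) - z'$, and extend equivariantly.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:graphs}]
A fixed vertex gives a section. Conversely, let $m = 2|G|$, $Y_0 = X$ and $Y_{i+1} = Y_i[m|G|]$ for $i < 4$. These coverings correspond to characteristic open subgroups of $\what\pi$ containing $\what\pi^{(4)}$. A section of $Q/\what\pi^{(4)} \lrar G$ therefore makes $G$ act compatibly on all of them, and Lemma~\ref{l:contraction} provides contractions. In particular $Y_3$ carries an invariant $0$-chain of degree $1$ modulo $m$, so every primary element fixes a vertex of $Y_3$. Hence $Y_3 \lrar \dots \lrar Y_0$ is a tower, and Theorem~\ref{t:fixed} applies.

For the second assertion take $X = W_0$, which has no fixed vertex. The composite $\phi: |W_3| \lrar |X|$ sends the fundamental group into $\pi^{(3)}$. So it has a lift $\wtl\phi$ to the covering of $X$ with group $\pi/\pi^{(3)}$. Each $g \in G$ has a unique lift $\wtl g$ to this covering with $\wtl g \circ \wtl\phi = \wtl\phi \circ g$, and $g \mapsto (g,\wtl g)$ yields a section of $Q/\what\pi^{(3)} \lrar G$.
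\end{proof}

\section{Solvable descent on conical curves}\label{s:conical}

We begin by recalling the incidence graph of~\cite{hsk,ha}. Write $\Gamma_K$ for the absolute Galois group of $K$, and fix a decomposition group $\Gamma_v$ at each place $v$. Let $C$ be a curve with normalization $\wtl C$. Identifying the points of $\wtl C$ with the same image in $C$ produces a curve whose branches meet like coordinate axes (see~\cite[p.~247]{blr}). Its map to $C$ is a universal homeomorphism and an isomorphism over the smooth locus. It therefore changes neither the points over extensions of $K$ nor the finite \'etale coverings. We may and will assume from now on that $C$ is of this \textbf{transverse} type.

The \textbf{incidence graph} $X(C)$ has a vertex for each irreducible component and for each singular point of $\ovl C$. Every point of $\wtl C(\ovl K)$ above a singular point gives an edge, going from its component to that singular point. This graph is connected, and $\Gamma_K$ acts on it. A point $x \in C(K_v)$ determines a $\Gamma_v$-fixed vertex $\rho(x)$, namely $x$ itself if it is singular, and its component otherwise. The map $\rho$ is compatible with finite \'etale maps.

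A finite covering $Y \lrar X(C)$ determines a finite \'etale covering $\R(Y) \lrar \ovl C$ with incidence graph $Y$, obtained by gluing copies of the normalized components as prescribed by $Y$. This construction is compatible with Galois conjugation. If $C$ is conical, $\R$ is an equivalence between the two categories of finite coverings~\cite[\S 4]{ha}.

To produce towers we must descend homology coverings to $K$ without increasing the derived length of the groups involved. This is the purpose of the next two lemmas.

\begin{lem}\label{l:model}
Let $C$ be a curve with $C(\A)^{(1)} \neq \emptyset$ and let $M$ be a finite $\Gamma_K$-module. Then every $\tau \in H^1(\ovl C,M)^{\Gamma_K}$ comes from $H^1(C,M)$.
\end{lem}
\begin{proof}
For every finite $\Gamma_K$-module $F$ there is a natural exact sequence
$$ 0 \lrar H^1(K,F) \lrar H^1(C,F) \lrar H^1(\ovl C,F)^{\Gamma_K} \lrar H^2(K,F) \lrar H^2(C,F). $$
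Let $\xi \in H^2(K,M)$ be the image of $\tau$. It is locally trivial, since $C(\A) \neq \emptyset$. Choose a finite extension $L/K$ over which $M \cong \bigoplus_i \mu_{n_i}$, and let $M'$ be the kernel of the natural surjection $\Ind_L^K M \lrar M$. The group $H^3(K,M')$ injects into the sum of its localizations at the real places~\cite[I.4.10]{mi}. Hence $\xi$ lifts to a class $(\eta_i) \in H^2(L,M) = \bigoplus_i H^2(L,\mu_{n_i})$.

By the Albert--Brauer--Hasse--Noether theorem, a Brauer class over $L$ is represented by a cyclic algebra of degree equal to its order. So $\eta_i = \chi_i \cup u_i$ with $\chi_i \in H^1(L,\ZZ/n_i)$ and $u_i \in H^1(L,\mu_{n_i})$. Thus $\eta_i$ dies in the extension of $\ZZ/n_i$ by $\mu_{n_i}$ with class $u_i$. Take the sum of these extensions, induce it to $K$, and push it out along $\Ind_L^K M \lrar M$. We get an exact sequence
$$ 0 \lrar M \lrar F \lrar J \lrar 0, \qquad J = \bigoplus_i \Ind_L^K \ZZ/n_i ,$$
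such that $\xi$ dies in $H^2(K,F)$.

The image of $\tau$ in $H^1(\ovl C,F)$ therefore comes from an $F$-torsor $Z \lrar C$. After twisting we may assume that $Z(\A) \neq \emptyset$. The image of $[Z]$ in $H^1(C,J)$ is geometrically trivial, so it lies in $H^1(K,J)$. It is locally trivial because $Z(\A) \neq \emptyset$, and hence it is zero by Shapiro's lemma and Chebotarev's theorem. So $[Z]$ comes from a class in $H^1(C,M)$. That class restricts to $\tau$, as $H^1(\ovl C,M) \lrar H^1(\ovl C,F)$ is injective.
\end{proof}

Recall that a torsor under a finite group over a projective $K$-scheme has only finitely many twists with adelic points: by spreading out, the twisting classes are unramified outside a fixed finite set of places. In particular the adelic points surviving the torsor form a closed subset of a compact space. The following lemma adapts an argument of Stoll~\cite[\S 5]{st} so as to keep track of the derived length.

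\begin{lem}\label{l:iterate}
Let $C$ be a curve with $C(\A)^{(n+1)} \neq \emptyset$, and let $C' \lrar C$ be a torsor under a finite commutative $K$-group $M$. Then some twist $C''$ of $C'$ satisfies $C''(\A)^{(n)} \neq \emptyset$.
\end{lem}
\begin{proof}
Consider torsors $\T \lrar C$ under finite $K$-groups $F$ of derived length at most $n+1$, equipped with a surjection $F \lrar M$ for which the induced $M$-torsor is a twist of $C'$. Let $\Sigma(\T) \subseteq H^1(C,M)$ be the set of classes induced by those twists of $\T$ which have adelic points. This set is finite and non-empty, and twisting $\T$ does not change it. Choose $\T$ with $\Sigma(\T)$ minimal and with $\T(\A) \neq \emptyset$. Let $C''$ be the induced $M$-torsor, so that $[C''] \in \Sigma(\T)$.

Let $Z \lrar C''$ be a torsor under a finite $K$-group $B$ of derived length at most $n$. Let $\T'$ be the $K$-scheme of pairs $(y,\zeta)$, where $y \in C''$ and $\zeta: M \lrar Z$ sends each $\mu$ to a point above $y\mu$. It is a torsor over $C$ under $F' = \Map(M,B) \rtimes M$, which has derived length at most $n+1$, and it induces $C''$. The fiber product $\T \times_{C''} \T'$ is a torsor under $F \times_M F'$, and
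$$ \Sigma(\T \times_{C''} \T') \subseteq \Sigma(\T) \cap \Sigma(\T') .$$
By minimality, $[C''] \in \Sigma(\T')$. Since $H^1(K,M)$ injects into $H^1(C,M)$, this means that $\T'$ acquires an adelic point after twisting by a class with trivial image in $H^1(K,M)$. Such a class comes from $H^1(K,\Map(M,B))$. Evaluation at the identity of $M$ maps the corresponding twist of $\T'$ to a twist of $Z$.

Thus the closed subset of $C''(\A)$ surviving $Z$ is non-empty for every $Z$. Taking products of torsors shows that these subsets have the finite intersection property, and we conclude by compactness.
\end{proof}

\begin{prop}\label{p:tower}
Let $C$ be a curve with $C(\A)^{(r)} \neq \emptyset$. Let $G$ be the image of $\Gamma_K$ in $\Aut(X(C))$, and let $m = 2|G|$. There are finite \'etale maps of curves
$$ C_r \lrar \dots \lrar C_0 = C $$
with $C_r(\A) \neq \emptyset$, such that $\Gamma_K$ acts on the graphs $Y_i = X(C_i)$ through $G$, these graphs form a tower, and every element of $G$ fixes a vertex of $Y_r$.
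\end{prop}
\begin{proof}
Put $d = m|G|$. Suppose that $i < r$ and that $C_i$ has been constructed with $C_i(\A)^{(r-i)} \neq \emptyset$. The covering $\R(Y_i[d])$ is a connected torsor over $\ovl{C_i}$ under $M = H_1(Y_i,\ZZ/d)$. Its class is canonical, and hence Galois invariant. By Lemmas~\ref{l:model} and~\ref{l:iterate} it has a model $C_{i+1} \lrar C_i$ with $C_{i+1}(\A)^{(r-i-1)} \neq \emptyset$. We have $Y_{i+1} = Y_i[d]$.

Since $C_r(\A) \neq \emptyset$, each $\Gamma_v$ fixes a vertex of $Y_r$. By Chebotarev's theorem, so does each element of $\Gamma_K$. An element acting trivially on $Y_0$ is then a deck transformation of the connected covering $Y_r \lrar Y_0$ with a fixed vertex, and so acts trivially on $Y_r$. Hence all the actions factor through $G$. The contractions are given by Lemma~\ref{l:contraction}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}(1)]
Apply Proposition~\ref{p:tower} with $r = 3$, and let $c$ be given by Theorem~\ref{t:fixed}. The chain $z' = z_0 + \partial c$ has degree $1$ and $m$ is even, so $X(C)$ has a $\Gamma_K$-fixed vertex $u$ with $z'(u)$ odd. If $u$ is a singular point, it is a $K$-point. Otherwise it corresponds to a component $D$ of $\wtl C$ which is a smooth conic over $K$. By the Hasse--Minkowski theorem it suffices to show that $D(K_v) \neq \emptyset$ for every $v$.

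Suppose that $D(K_v) = \emptyset$. Then $D_{K_v}$ has no closed point of odd degree, so all $\Gamma_v$-orbits of edges at $u$ have even size. Choose $x \in C_1(K_v)$ and let $y = \rho(x)$. We have $f_0(y) \neq u$, since otherwise the image of $x$ in $C$ would give a $K_v$-point of $D$. Hence the coefficient of $u$ on the left side of
$$ f_0(y) - z' = \partial\left(\alpha_0(y) - c\right) $$
is odd. On the right side it is even, because $\alpha_0(y) - c$ is $\Gamma_v$-invariant. This is a contradiction.
\end{proof}

\begin{rem}
The proof only uses that the $\Gamma_K$-stable components of $\ovl C$ are rational. The others may have any genus.
\end{rem}

\begin{proof}[Proof of Theorem~\ref{t:main}(2)]
Choose primes $p \equiv 1 \pmod 6$ and $\ell \equiv 1 \pmod{p^2}$, both unramified in $K$. By Eisenstein's criterion, $x^p - \ell$ and the $p$-th cyclotomic polynomial are irreducible over $K$. So $K(\mu_p,\ell^{1/p})/K$ has as its Galois group the group $G = U \rtimes T$ of Proposition~\ref{p:example}.

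Every decomposition group lies in $U$ or in a conjugate of $T$. Above $p$ this holds because $\ell$ is a $p$-th power in $\QQ_p$. Above $\ell$ it holds because $\mu_p \subseteq \QQ_\ell$. At all other places the decomposition group is cyclic. Hence each $\Gamma_v$ fixes some vertex $w_v$ of $W_2$.

Let $f$ be the product of $x^p - \ell$ with the minimal polynomials of generators of the quadratic and the cubic subextension of $K(\mu_p)/K$. The roots of $f$ form the $G$-set $\Omega$. Let $C \subseteq \PP^1 \times \PP^1$ be the union of the lines $x = u$ and $y = u$ for $u \in \Omega$. It is a nodal conical curve over $K$, and $C(K) = \emptyset$ because $\Omega^G = \emptyset$.

There is a $G$-map $|\Delta(\Omega)| \lrar |X(C)|$ which sends $u$ to the node $(u,u)$, and the edge $(u,u')$ to the path through the line $x = u$, the node $(u,u')$ and the line $y = u'$. Composing it with the maps of Proposition~\ref{p:example} gives a $G$-map
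$$ \phi: |W_2| \lrar |X(C)| $$
which sends $\pi_1(W_2)$ into the second derived subgroup of $\pi_1(X(C))$. The nodes $x_v = \phi(w_v)$ form an adelic point of $C$.

Let $Z \lrar C$ be a torsor under a finite $K$-group $F$ with metabelian geometric monodromy. As $C$ is conical, $X(Z) \lrar X(C)$ is a principal $F(\ovl K)$-covering with the same monodromy group. So $\phi$ has a lift $\wtl\phi: |W_2| \lrar |X(Z)|$. Since $W_2$ is connected, for every $\sigma \in \Gamma_K$ there is a unique $\gamma_\sigma \in F(\ovl K)$ with
$$ \sigma \circ \wtl\phi \circ \sigma^{-1} = \wtl\phi \cdot \gamma_\sigma ,$$
and $\gamma$ is a continuous cocycle. For $\sigma \in \Gamma_v$ we get $\sigma(\wtl\phi(w_v)) = \wtl\phi(w_v)\gamma_\sigma$. Thus the class of the fiber of $Z$ over $x_v$ is the restriction of $[\gamma]$ for every $v$. In other words, $(x_v)$ lifts to the twist of $Z$ by $\gamma$.
\end{proof}

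\section{Finite descent on arbitrary singular curves}\label{s:general}

The parity argument used above is special to conics. For other components we use one more step of the tower, after which the dependence of $a_0(g,e)$ on $g$ disappears altogether.

\begin{prop}\label{p:four}
Consider a tower of height $4$ in which every element of $G$ fixes a vertex of $Y_4$. For each edge $e$ of $Y_0$, the value $a_0(h,e)$ is the same for all primary $h \notin G_e$.
\end{prop}
\begin{proof}
By Remark~\ref{r:quotient} we may assume that $G \neq 1$ and that $G_e$ contains no non-trivial normal subgroup of $G$. Let $N$ be a minimal normal subgroup and put $I = I(N)$. Then $I \not\subseteq G_e$.

We first show that $\Phi_2(t) \cap \Phi_2(t') \neq \emptyset$ for $t,t' \in I$. The group $\langle t,t' \rangle$ is elementary abelian or dihedral. So it has the form $RS$, where $R$ is cyclic and normal, $S$ has prime power order, and $t,t'$ are conjugate in $RS$ to elements of $S$. Let $w \in Y_3$ be the image of an $R$-fixed vertex of $Y_4$. Let $b$ be obtained from $\alpha_2(w)$ by deleting the edges fixed by $R$. Then $b(\eps) = a_2(g,\eps)$ for every primary $g \in R$ which moves $\eps$, so $b$ is $S$-invariant. The chain
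$$ z_2 + \partial b = f_2(w) - \partial(\alpha_2(w) - b) $$
is supported on $Y_2^R$. Since $z_3$ is invariant of degree $1$, the group $S$ fixes a vertex $w'$ of $Y_3$. Apply Lemma~\ref{l:smith} to the invariant chain $\alpha_2(w') - b$. It shows that the component of $f_2(w')$ in $Y_2^S$ contains an $R$-fixed vertex. This vertex lies in $\Phi_2(s)$ for all $1 \neq s \in S$. Being fixed by $RS$, it lies in $\Phi_2(t) \cap \Phi_2(t')$.

Next let $\eps$ be an edge of $Y_1$, and let $t \in I$ be such that $\eps \notin \Phi_1(t)$. Since $\Phi_2(t)$ maps into $\Phi_1(t)$, the function $y \mapsto \alpha_1(y)(\eps)$ is constant on $\Phi_2(t)$. By the previous paragraph its value $b'(\eps)$ does not depend on $t$. Put $b'(\eps) = 0$ if there is no such $t$. The chain $b'$ is $G$-invariant. For $t \in I$ and $y \in \Phi_2(t)$, the chain
$$ z_1 + \partial b' = f_1(y) - \partial(\alpha_1(y) - b') $$
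is supported on $\Phi_1(t)$. On the other hand, Lemma~\ref{l:smith} shows that its support meets $\Phi_1(h)$ for every primary $h$. Fixing $t \in I \setminus G_e$, we conclude that $a_0(h,e) = a_0(t,e)$ for all primary $h \notin G_e$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:general}]
Suppose first that $n = 0$, and apply Proposition~\ref{p:tower} with $r = 4$. Let $c(e)$ be the common value in Proposition~\ref{p:four}, or $0$ if $G_e = G$, and put $z' = z_0 + \partial c$. Suppose that a subgroup $H \leq G$ fixes a vertex of $Y_2$, with image $y$ in $Y_1$. Then $y \in \Phi_1(g)$ for all primary $g \in H$, and therefore
\begin{equation}\label{e:local}
f_0(y) - z' = \partial(\alpha_0(y) - c), \quad \text{with } \alpha_0(y) - c \text{ supported on } Y_0^H .
\end{equation}
Taking $H$ cyclic shows that $z'$ is supported on $Y_0^G$. Choose a vertex $u$ with $z'(u) \neq 0$. As $C$ has no singular $K$-point, $u$ corresponds to a geometrically connected component $D$ of $\wtl C$. Given a place $v$, apply~\eqref{e:local} to the image $H$ of $\Gamma_v$ and to the vertex of a point of $C_2(K_v)$. We find that either $f_0(y) = u$ or some edge at $u$ is fixed by $\Gamma_v$. In both cases $D(K_v) \neq \emptyset$.

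Now suppose that the conclusion fails for some $n$, or for finite descent. By compactness, each geometrically connected component $D$ of $\wtl C$ carries a torsor $Z_D$ under a finite group (of derived length at most $n$, in the first case) such that no twist of $Z_D$ has an adelic point. The torsor $\ovl{Z_D}$ is the pullback of a torsor over $\ovl C$: take the trivial torsor on the other normalized components, and identify the fibers above each singular point. We claim that there is a finite \'etale map of curves $C' \lrar C$ with $C'(\A)^{(4)} \neq \emptyset$ such that these finitely many torsors become trivial over $\ovl{C'}$.

In the first case, let $d$ be a common multiple of the orders of the groups. Apply Lemmas~\ref{l:model} and~\ref{l:iterate} $n$ times, each time to the maximal connected abelian \'etale covering of exponent dividing $d$ of the geometric curve. Each step moves the monodromy one step down the derived series, which proves the claim.

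In the second case we use the theorem of Harari and Stix~\cite[Theorem 2.1]{hs}: an adelic point of a geometrically connected variety survives all finite torsors if and only if its local sections are, up to geometric conjugacy, the restrictions of one section $s$ of the Grothendieck sequence. Take such an $s$ for $C$. Choose an open subgroup $O \leq \pi_1(\ovl C)$ which is normal in $\pi_1(C)$ and on which the monodromy of our torsors is trivial. Let $C'$ correspond to $O \cdot s(\Gamma_K)$. Then $s$ is a section for $C'$ which comes from a local point at every place. So $C'(\A)^{\fin} \neq \emptyset$, and the claim follows.

The curve $C'$ has no singular $K$-point. By the case $n = 0$, its normalization has a geometrically connected component $D'$ with $D'(\A) \neq \emptyset$. It lies over one of the components $D$. The pullback of $Z_D$ to $D'$ is geometrically trivial, and hence comes from a torsor over $K$. So $D' \lrar D$ factors through a twist of $Z_D$. This twist has an adelic point, a contradiction.
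\end{proof}

\end{document}
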